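\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\setlist{itemsep=3pt,topsep=5pt,leftmargin=22pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathsf Q}
\newcommand{\F}{\mathsf F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Strict hot spots under an upper curvature bound]{Strict hot spots on simply connected surfaces with an upper curvature bound, and their failure in a hemisphere}
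\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P05; Secondary 58J50, 35B38, 35J25.}
\keywords{Hot spots, Neumann eigenfunctions, critical points, Gauss curvature, spherical domains.}

\begin{document}
\begin{abstract}
Let $\Omega$ be a simply connected Riemannian surface of finite area with Gauss curvature at most $\kappa\ge0$. Nothing is assumed about its boundary. If $\kappa|\Omega|\le7\pi/4$, or more generally if the first Dirichlet eigenvalue exceeds $(1+\sqrt2)\kappa$, then no eigenfunction of the first positive Neumann eigenvalue has a critical point in $\Omega$. The Neumann eigenvalue may be multiple and arbitrarily small compared with the curvature. The constants $7\pi/4$ and $1+\sqrt2$ cannot be replaced by their values $2\pi$ and $2$ for the hemisphere: there are simply connected Lipschitz domains, compactly contained in an open hemisphere, on which the hot spots property fails. Their first positive Neumann eigenvalues are dense in $(0,2)$. The proof of the positive result couples the divergence--curl form to an auxiliary Dirichlet function, which lowers the curvature of the underlying connection.
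\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Rauch's hot spots conjecture predicts that an eigenfunction of the first positive Neumann eigenvalue takes its extreme values on the boundary. On simply connected planar domains more is true: the gradient has no interior zero. OpenAI \cite{OAI} proved this for smooth domains, and Li \cite[Theorem~1.1]{Li} for bounded H\"older domains. We remove the boundary hypothesis and allow curvature of either sign, under a bound involving only curvature and area. We also show that some restriction is needed even inside a hemisphere.

By a \emph{surface} we mean a smooth connected two-dimensional Riemannian manifold $\Omega$ without boundary. It need not be complete, so every domain in the plane or in the sphere is a surface. We write $K$ for the Gauss curvature and $|\Omega|$ for the area, which is always assumed finite. Put
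\[
 \mu=\mu(\Omega)=\inf_{\substack{0\ne v\in H^1(\Omega)\\ \int_\Omega v=0}}
 \frac{\int_\Omega|\nabla v|^2}{\int_\Omega v^2},\qquad
 \lambda=\lambda(\Omega)=\inf_{0\ne v\in H^1_0(\Omega)}
 \frac{\int_\Omega|\nabla v|^2}{\int_\Omega v^2}.
\]
All eigenfunctions are real. A \emph{first Neumann eigenfunction} is a minimizer $u$ for $\mu$. If one exists, then $\mu>0$, the function $u$ is smooth in $\Omega$, and
\begin{equation}\label{eq:weak}
 \int_\Omega\ip{\nabla u}{\nabla\eta}=\mu\int_\Omega u\eta
 \qquad(\eta\in H^1(\Omega)).
\end{equation}
Minimizers exist when $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$, but we do not assume this.

\begin{theorem}[Absence of interior critical points]\label{thm:main}
Let $\Omega$ be a simply connected surface of finite area with $K\le\kappa$, where $\kappa\ge0$ is a constant. Suppose that
\begin{equation}\label{eq:criterion}
 \lambda>2\kappa\qquad\text{and}\qquad
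 \lambda(\lambda-2\kappa)>\mu(2\kappa-\mu).
\end{equation}
Then every first Neumann eigenfunction $u$ satisfies
\[
 \nabla u(x)\ne0\qquad(x\in\Omega),
\]
and hence $\inf_\Omega u<u(x)<\sup_\Omega u$ for all $x\in\Omega$. Whatever the value of $\mu$, condition \eqref{eq:criterion} holds if
\begin{equation}\label{eq:simple}
 \lambda>(1+\sqrt2)\kappa,
 \qquad\text{and in particular if}\qquad
 \kappa|\Omega|\le\frac{7\pi}4 .
\end{equation}
\end{theorem}

For $\kappa=0$ the last condition is automatic. Thus the theorem applies to every simply connected planar domain of finite area, and it contains the gradient statement of \cite{Li}. On the unit sphere it applies to every simply connected domain covering at most seven eighths of the area of a hemisphere.

The hemisphere has $\lambda=2$ and area $2\pi$, and one might expect these to be the correct constants in \eqref{eq:simple}. They are not.

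\begin{theorem}[Interior hot spots in a hemisphere]\label{thm:counter}
For every nonempty open interval $I\subset(0,2)$ there is a simply connected Lipschitz domain $\Omega$ in the unit sphere, with closure in an open hemisphere, such that $\mu(\Omega)\in I$ is simple and a first Neumann eigenfunction satisfies
\[
 \max_{\overline\Omega}u>\max_{\partial\Omega}u .
\]
In particular $|\Omega|<2\pi$ and $\lambda(\Omega)>2$.
\end{theorem}

To compare the two theorems, let $\kappa=1$ and $0<\mu<2$. Condition \eqref{eq:criterion} then reads
\[
 \lambda>1+\sqrt{1+\mu(2-\mu)} .
\]
The right side tends to $2$ as $\mu\to0$ and as $\mu\to2$. By Theorem~\ref{thm:counter}, the criterion is therefore asymptotically optimal at both ends, and its second inequality cannot be omitted on any subinterval of $(0,2)$. The best area constant in \eqref{eq:simple} lies in $[7\pi/4,2\pi)$, and the best eigenvalue constant lies in $(2,1+\sqrt2]$. We do not determine their exact values.

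\subsection{Background and earlier results}

The formulations and early history of the conjecture are discussed in \cite{BB}. It fails for planar domains with holes \cite{BW,Burdzy05}. After the smooth theorem \cite{OAI}, Burdzy \cite{Burdzy26} and Ba\~nuelos \cite{Ban1} obtained non-strict hot spots on rough planar domains, assuming compact resolvent and a simple eigenvalue. Ba\~nuelos \cite{Ban2} proved the strict form on Lipschitz domains, and Pineda Montoya et al.\ \cite{Pineda} excluded critical points on piecewise smooth domains with convex corners. Li's proof \cite{Li} requires the derivative of the Riemann map to lie in $L^{2p}$ for some $p>1$, and leaves open the finite-area endpoint $p=1$.

On curved surfaces some hypothesis is necessary: Freitas \cite{Freitas} found metrics on the disk with an interior hot spot. Positive results for special shapes include thin strips \cite{KT} and some domains of constant curvature \cite{Hatcher}. The closest earlier theorems are the following two. Deng, Jiang, Yang, and Zou \cite[Theorem~1.1]{DJYZ} exclude critical points on bounded simply connected Lipschitz domains in the Euclidean and hyperbolic planes. They obtain the same conclusion on the sphere if the closure of the domain lies in an open hemisphere and $\mu>2$. Deng, Jiang, and Yang \cite[Theorem~1.1]{DJY} treat such Lipschitz domains in surfaces with $K\le0$. Theorem~\ref{thm:main} contains both statements. Its main new range is $\mu\le2\kappa$, which includes spherical domains with a narrow neck. Theorem~\ref{thm:counter} shows that the number $2$ in the hypothesis $\mu>2$ of \cite{DJYZ} cannot be lowered.

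Several ideas below come from these papers. The divergence--curl principle for Neumann gradients is due to Rohleder \cite{Rohleder}; see \cite{HMZ} for surfaces. Testing it with real multiples of the boundary gradient is the method of \cite{OAI}. The two multipliers $\cos\theta$ and $\sin\theta$ were introduced in \cite{DJYZ}. In \cite{DJY} they are extended by means of a weighted orthogonality condition and applied on smaller disks, and we follow that plan. The connection in Section~\ref{sec:connection} is modeled on the flat connection of $\R^3$ along a round sphere, and is a standard tractor connection \cite{BEG}. Thin tubes are a classical perturbation of the Neumann problem \cite{Jimbo}; they are used to select eigenfunctions in \cite{Ban2}.

\subsection{The quantitative multiplier estimate}

The analytic input is an inequality for systems on a disk $\D_r=\{z=x+iy:|z|<r\}$. Let $\nabla=d+\Gamma$ be a metric connection on $\overline{\D_r}\times\R^n$, so that $\Gamma$ is a smooth one-form with antisymmetric matrix values. Let $\F=[\nabla_x,\nabla_y]$ be its curvature and let $\Q$ be a smooth symmetric matrix function. With $dA$ denoting Lebesgue measure, put
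\[
 \mathcal D_r(V)=\int_{\D_r}\bigl(|\nabla V|^2-\ip{\Q V}V\bigr)\,dA,\qquad
 \mathcal V(a,b)=\ip{\Q a}a+\ip{\Q b}b+2\ip{\F b}a .
\]
We write $z=re^{-\tau+i\theta}$ with $\tau>0$, and set $S=\sinh\tau$, $S'=\cosh\tau$.

\begin{theorem}[Two-multiplier estimate]\label{thm:multiplier}
Suppose that $\mathcal D_r\ge0$ on $H^1_0(\D_r;\R^n)$ and that
\begin{equation}\label{eq:V-positive}
 \mathcal V(a,b)\ge q\,(|a|^2+|b|^2)\qquad(a,b\in\R^n)
\end{equation}
for a continuous function $q\ge0$ on $\overline{\D_r}$. Let $U\in C^\infty(\overline{\D_r};\R^n)$ satisfy $\nabla_x^2U+\nabla_y^2U+\Q U=0$ and $U(0)=0$. Then there is $w\in L^2(\D_r;\R^n)$ such that
\begin{equation}\label{eq:Vj}
 V_1=S'U\cos\theta-w\sin\theta,\qquad V_2=S'U\sin\theta+w\cos\theta
\end{equation}
belong to $H^1(\D_r;\R^n)$, have boundary values $U\cos\theta$ and $U\sin\theta$, and satisfy
\begin{equation}\label{eq:multiplier}
 \mathcal D_r(V_1)+\mathcal D_r(V_2)\le\mathcal D_r(U)
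 -\int_{\D_r}q\left(|w|^2+\frac{S^2|U|^2}{1+|z|^2q}\right)dA .
\end{equation}
\end{theorem}

The term $|w|^2$ in \eqref{eq:multiplier} controls the comparison fields as $r\uparrow1$. This is why no boundary regularity enters Theorem~\ref{thm:main}.

\subsection{Outline of the proof}

For the gradient of $u$ and the Levi-Civita connection, \eqref{eq:V-positive} amounts to $2K\le\mu$. To pass this threshold we adjoin a scalar component $f\in H^1_0(\Omega)$ and couple it to the curl with a strength $\sigma$. The coupling replaces $K$ by $K-\sigma^2$. It affects only the Dirichlet part of the Hodge decomposition, so the energy stays nonnegative if $\lambda$ is large enough. Balancing the two requirements gives \eqref{eq:criterion}.

Section~\ref{sec:area} derives the eigenvalue condition from the area condition. Section~\ref{sec:sobolev} collects facts about Sobolev spaces, and Section~\ref{sec:form} introduces the coupled form. Theorem~\ref{thm:multiplier} is proved in Section~\ref{sec:multiplier}. Section~\ref{sec:critical} applies it twice: first to the Dirichlet ground state, which shows that $\mu<\lambda$, and then to $u$. The smooth theorem of \cite{OAI} is not used. Section~\ref{sec:counter} is independent of Sections~\ref{sec:sobolev}--\ref{sec:critical} and proves Theorem~\ref{thm:counter}.

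\section{Curvature, area, and the Dirichlet eigenvalue}\label{sec:area}

We use the Faber--Krahn inequality for curved surfaces \cite{Bandle,CF}: if $O$ is a relatively compact, smoothly bounded, simply connected domain in a surface, $K\le\kappa$ on $O$ with $\kappa>0$, and $\kappa|O|\le2\pi$, then
\begin{equation}\label{eq:FK}
 \lambda(O)\ge\lambda(O^*),
\end{equation}
where $O^*$ is a geodesic disk of area $|O|$ in the sphere of curvature $\kappa$. By exhaustion, \eqref{eq:FK} holds for every noncompact simply connected surface $O$ satisfying the same two bounds.

Let $d$ be the distance from a point of the unit sphere and put $s=(1-\cos d)/2$. The regular radial solution of $\Delta y+\Lambda y=0$ is
\begin{equation}\label{eq:series}
 y=\sum_{n\ge0}a_ns^n,\qquad a_0=1,\qquad
 a_{n+1}=\frac{n(n+1)-\Lambda}{(n+1)^2}\,a_n\qquad(0\le s<1).
\end{equation}

\begin{proposition}\label{prop:area}
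If $\Omega$ is simply connected, $K\le\kappa$ with $\kappa\ge0$, and $\kappa|\Omega|\le7\pi/4$, then $\lambda>(1+\sqrt2)\kappa$.
\end{proposition}

\begin{proof}
After increasing $\kappa$ and rescaling, we may assume $\kappa=1$ and $|\Omega|=7\pi/4$. By Gauss--Bonnet, $\Omega$ is not compact. The comparison disk in \eqref{eq:FK} is $\{s<7/16\}$. Take $\Lambda=1+\sqrt2$ in \eqref{eq:series}. Then $a_1=-\Lambda$, $a_2=1/4$, $a_3=(6-\Lambda)/36$, $a_4=(12-\Lambda)a_3/16$, and all later coefficients are positive. Hence
\[
 y\ge1-2.4143\,s+0.25\,s^2+0.099\,s^3+0.059\,s^4 .
\]
This polynomial decreases on $[0,7/16]$ and exceeds $0.002$ at $7/16$. So $y>0$ on the closed comparison disk. Green's formula for $y$ and the Dirichlet ground state of that disk shows that its eigenvalue exceeds $\Lambda$.
\end{proof}

\subsection{Examples}

Theorem~\ref{thm:main} applies to the following simply connected surfaces.
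\begin{itemize}
\item Planar domains of finite area, including unbounded domains and domains with outward cusps, and all surfaces of finite area with $K\le0$.
\item Domains of area at most $7\pi/(4\max K)$ in a closed surface whose curvature is positive somewhere. There is no condition on their shape.
\item Spherical domains of any area with $\lambda>1+\sqrt2$, and spherical domains with $\lambda>2$ and $\mu\ge2$.
\end{itemize}

\section{Sobolev spaces and the Dirichlet ground state}\label{sec:sobolev}

In Sections~\ref{sec:sobolev}, \ref{sec:form}, and~\ref{sec:critical}, $\Omega$ is a simply connected surface of finite area with $K\le\kappa$ and $\lambda>0$. The sphere and the plane carry compactly supported functions that equal one on a fixed disk and have arbitrarily small Dirichlet integral. Since $\lambda>0$, uniformization therefore identifies $\Omega$ with $\D=\D_1$, equipped with a metric $\rho\,|dz|^2$. Here $\rho$ is smooth, positive, and integrable on $\D$. Any prescribed point of $\Omega$ can be placed at $0$. Integrals and norms over $\Omega$ are Riemannian; function spaces on $\D$ are Euclidean. Dirichlet integrals agree in the two metrics.

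\begin{lemma}\label{lem:sobolev}
One has $H^1_0(\Omega)=H^1_0(\D)$. If $\mu>0$, then also $H^1(\Omega)=H^1(\D)$. In both cases the norms are equivalent.
\end{lemma}

\begin{proof}
Both $H^1_0$ spaces are the completion of $C_c^\infty(\D)$ in the Dirichlet norm. Let $v\in H^1_{\rm loc}(\D)$ have finite Dirichlet integral, and fix a closed disk $B\subset\D$. The truncations of $v$ are bounded, so they belong to both $H^1$ spaces. The Poincar\'e inequalities on $\D$ and on $\Omega$ bound either $L^2$ norm of a truncation by $C(\|\nabla v\|_2+\|v\|_{L^2(B)})$. Fatou's lemma gives the same bounds for $v$.
\end{proof}

\begin{lemma}\label{lem:ground}
The embedding $H^1_0(\Omega)\hookrightarrow L^2(\Omega)$ is compact. The positive Dirichlet ground state $\phi$ has a critical point in $\Omega$.
\end{lemma}

\begin{proof}
Let $\delta>0$. By \eqref{eq:FK} and finiteness of the area, there is $r<1$ such that every simply connected subdomain of $\{r<|z|<1\}$ has Dirichlet eigenvalue at least $\delta^{-2}$. Choose $\chi_1,\chi_2\in C^\infty(\overline\D)$ with values in $[0,1]$, each supported in a simply connected sector of this annulus, with $\chi_1+\chi_2=1$ near $\partial\D$. Writing $v=\chi_1v+\chi_2v+(1-\chi_1-\chi_2)v$ gives
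\[
 \|v\|_{L^2(\Omega)}\le2\delta\|\nabla v\|_2+C_\delta\|v\|_{L^2(\D)}
 \qquad(v\in C_c^\infty(\D)).
\]
Compactness follows from Rellich's theorem on $\D$.

Fix $0<c<\sup\phi$ and a component $O$ of $\{\phi>c\}$. Suppose that $O$ accumulates at $\zeta\in\partial\D$. Being connected, it meets the circle $|z-\zeta|=t$ for every small $t>0$. The zero extension of $\phi$ lies in $H^1(\R^2)$ and vanishes on part of that circle. Hence the integral of $|\nabla\phi|^2$ over the circle is at least $c^2/(2\pi t)$ for almost every small $t$. This contradicts finiteness of the Dirichlet integral. So $O$ is relatively compact, and $\phi$ has a local maximum in $O$.
\end{proof}

\section{The coupled divergence--curl form}\label{sec:form}

Let $J$ be rotation by $\pi/2$ and put $\curl Y=-\dv(JY)$. Let $\mathcal X$ be the space of vector fields $Y$ with $Y$, $\dv Y$, and $\curl Y$ in $L^2(\Omega)$ such that
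\begin{equation}\label{eq:tangent}
 \int_\Omega\bigl(\ip Y{\nabla\eta}+\eta\dv Y\bigr)=0\qquad(\eta\in H^1(\Omega)).
\end{equation}
This space contains all $H^1$ fields with compact support. It contains $\nabla u$ by \eqref{eq:weak}, and it contains $J\nabla\phi$ because $\phi\in H^1_0$.

Fix constants $m$, $\varepsilon$, and $\sigma\ge0$ with
\begin{equation}\label{eq:parameters}
 \begin{gathered}
 0<\varepsilon\le m\le\min\{\mu,\lambda\},\qquad 2\kappa+\varepsilon\le m+2\sigma^2,\\
 (t-m)(t+2\sigma^2-\varepsilon)\ge4\sigma^2t\quad\text{for all }t\ge\lambda .
 \end{gathered}
\end{equation}
For a section $V=(Y,f)$ of $T\Omega\oplus\R$ define
\begin{equation}\label{eq:E}
 \E(V)=\int_\Omega\Bigl((\dv Y)^2+(\curl Y)^2-m|Y|^2
 +4\sigma f\curl Y+|\nabla f|^2+(2\sigma^2-\varepsilon)f^2\Bigr).
\end{equation}
We write $\E(V,V')$ for the symmetric bilinear form and $\E_r$ for the same integral over $\D_r$. A vector field $Y$ is identified with the section $(Y,0)$.

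\subsection{Nonnegativity}

\begin{lemma}\label{lem:nonnegative}
Under \eqref{eq:parameters}, $\E\ge0$ on $\mathcal X\times H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
The $L^2$ norm of a one-form is conformally invariant. The Hodge decomposition on $\D$ therefore gives an orthogonal sum $Y=\nabla a+J\nabla b$ with $a\in H^1(\D)$ and $b\in H^1_0(\D)$. By Lemma~\ref{lem:sobolev}, $a\in H^1(\Omega)$, and we may take $\int_\Omega a=0$. By \eqref{eq:tangent},
\[
 \|\nabla a\|_2^2=-\int_\Omega a\dv Y\le\mu^{-1/2}\|\nabla a\|_2\|\dv Y\|_2 .
\]
Thus $\|\dv Y\|_2^2\ge m\|\nabla a\|_2^2$. Next, $\Delta b=\curl Y\in L^2(\Omega)$. Let $b_k,f_k$ be the coefficients of $b,f$ in an orthonormal Dirichlet eigenbasis, with eigenvalues $t_k\ge\lambda$. The remaining terms of \eqref{eq:E} add up to
\[
 \sum_k\Bigl(t_k(t_k-m)b_k^2-4\sigma t_kb_kf_k+(t_k+2\sigma^2-\varepsilon)f_k^2\Bigr).
\]
By \eqref{eq:parameters}, each summand is a quadratic form with nonnegative diagonal entries and nonnegative determinant.
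\end{proof}

\subsection{Multiplication of gradient fields}

A complex function $c$ acts on vector fields by $cY=(\operatorname{Re}c)Y+(\operatorname{Im}c)JY$. If $Y$ is dual to $Y_1\,dx+Y_2\,dy$, call $A=Y_1+iY_2$ its coefficient. Then $cY$ has coefficient $cA$, and
\begin{equation}\label{eq:coefficient}
 \int_\Omega|Y|^2=\int_\D|A|^2\,dA,\qquad \dv Y+i\curl Y=\frac{2A_z}\rho .
\end{equation}

\begin{lemma}\label{lem:products}
Let $v\in H^1(\Omega)$ satisfy $-\Delta v=mv$. Let $X$ be $\nabla v$ or $J\nabla v$, and assume $X\in\mathcal X$. Let $c\in C^\infty(\overline\D;\mathbb C)$ satisfy $c_z=0$ for $|z|\ge1/2$. Then, with $C$ independent of $c$:
\begin{enumerate}[label=(\roman*)]
\item the $L^2(\Omega)$ norms of $cX$, $\dv(cX)$, and $\curl(cX)$ are at most $C\|c\|_{C^2}$;
\item $|\E(cX,\Xi)|\le C\|c\|_{C^2}\|\Xi\|_{L^2(\Omega)}$ for every $H^1$ section $\Xi$ with compact support;
\item if $c$ is real on $\partial\D$, then $cX\in\mathcal X$.
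\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the coefficient of $X$ and put $p=\dv X+i\curl X$. Thus $p$ is $-mv$ or $-imv$, and $2p_{\bar z}=-mA$. By \eqref{eq:coefficient},
\[
 p_c:=\dv(cX)+i\curl(cX)=cp+2c_zA/\rho .
\]
The last term is supported in $|z|\le1/2$, which proves (i).

Let $\Xi=(Y,f)$, where $Y$ has coefficient $B$. Integration by parts gives
\[
 \E(cX,\Xi)=-\operatorname{Re}\int_\D\bigl(2(p_c)_{\bar z}+mcA\bigr)\overline B\,dA
 +2\sigma\int_\Omega f\curl(cX).
\]
Here $2(p_c)_{\bar z}+mcA=2c_{\bar z}p+4(c_zA/\rho)_{\bar z}$. Its $L^2(\D)$ norm is at most $C\|c\|_{C^2}$, because $v\in H^1(\D)$. Together with (i), this proves (ii).

For (iii), Lemma~\ref{lem:sobolev} allows us to check \eqref{eq:tangent} for $\eta\in C^\infty(\overline\D)$ only. Write $c\eta=\eta_1+i\eta_2$. The integral in question is
\[
 \int_\Omega\dv(\eta_1X)+\int_\Omega\dv(\eta_2JX).
\]
The first term vanishes since $X\in\mathcal X$. The second vanishes since $\eta_2\in H^1_0(\Omega)$ and $\dv(JX)\in L^2(\Omega)$.
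\end{proof}

\subsection{The form as the energy of a connection}\label{sec:connection}

Define a metric connection on $T\Omega\oplus\R$ by
\[
 \widehat\nabla_\xi(Y,f)=\bigl(\nabla_\xi Y+\sigma fJ\xi,\ \xi f-\sigma\ip Y{J\xi}\bigr),
\]
where $\nabla$ is the Levi-Civita connection. Let $e_1,e_2$ be an oriented orthonormal frame. In the curvature of $\widehat\nabla$ the terms linear in $\sigma$ cancel, leaving
\begin{equation}\label{eq:curvature}
 \widehat R(e_1,e_2)(Y,f)=\bigl((\sigma^2-K)JY,\ 0\bigr).
\end{equation}
Use $\curl Y=\sum_i\ip{\nabla_{e_i}Y}{Je_i}$ and $\dv(fJY)=-\ip Y{J\nabla f}-f\curl Y$ to expand
\[
 |\widehat\nabla(Y,f)|^2=|\nabla Y|^2+\sigma^2|Y|^2+4\sigma f\curl Y+|\nabla f|^2+2\sigma^2f^2+2\sigma\dv(fJY).
\]
The one-form $\beta_Y(\xi)=\ip{JY}{\nabla_\xi Y}$ satisfies $d\beta_Y(e_1,e_2)=2\det\nabla Y-K|Y|^2$. Hence
\[
 (\dv Y)^2+(\curl Y)^2=|\nabla Y|^2+K|Y|^2+d\beta_Y(e_1,e_2).
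\]

Trivialize $T\Omega\oplus\R$ by the orthonormal frame $\rho^{-1/2}\partial_x$, $\rho^{-1/2}\partial_y$, $1$. For $r<1$, form $\mathcal D_r$ with the connection $\widehat\nabla$ and the potential
\[
 \Q(Y,f)=\rho\,\bigl((m+\sigma^2-K)Y,\ \varepsilon f\bigr).
\]
The two identities above give, for smooth $V=(Y,f)$,
\begin{equation}\label{eq:boundary}
 \E_r(V)-\mathcal D_r(V)=\int_{\partial\D_r}\beta_Y-2\sigma\int_{\partial\D_r}f\ip{JY}n\,ds,
\end{equation}
with Riemannian unit normal $n$ and arclength $ds$. The right side depends only on the boundary values of $V$. By density of $C_c^\infty$ in $H^1_0$, the formula extends to $H^1$ sections with smooth boundary values. Finally, by \eqref{eq:curvature} and \eqref{eq:parameters},
\[
 (m+\sigma^2-K)-|\sigma^2-K|=\min\{m,\ m+2\sigma^2-2K\}\ge\varepsilon .
\]
So \eqref{eq:V-positive} holds with $q=\varepsilon\rho$.

\section{The two-multiplier estimate}\label{sec:multiplier}

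This section proves Theorem~\ref{thm:multiplier}. We work on the cylinder $\mathcal C=(0,\infty)\times(\R/2\pi\mathbb Z)$, with coordinates $(\tau,\theta)$ and measure $d\tau\,d\theta$. Subscripts $\tau,\theta$ on vector-valued functions denote covariant derivatives. We keep the letters $\Q$, $q$, $\mathcal V$ for the quantities in the cylinder: $\Q$ and $q$ are multiplied by $|z|^2$, and $\F$ is replaced by $[\nabla_\tau,\nabla_\theta]=-|z|^2[\nabla_x,\nabla_y]$. The form $\mathcal D=\mathcal D_r$ is unchanged. Condition \eqref{eq:V-positive} persists, as one sees by replacing $b$ with $-b$. Note that $\Gamma=O(e^{-\tau})$ and $\Q,\F=O(e^{-2\tau})$.

\subsection{A weighted Hodge decomposition}

Let $\mathcal H=H^1_0(\mathcal C;\R^n)$ and $\omega=\coth\tau$. Multiplication by $\omega$ maps $\mathcal H$ boundedly into $L^2$, by Hardy's inequality. Also $\mathcal D\ge0$ on $\mathcal H$. Since $\omega^2+\omega'=1$ and $\omega^2-\omega'=1+2S^{-2}$, integration by parts gives, for $w,\eta\in\mathcal H$,
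\begin{equation}\label{eq:hardy}
 \begin{aligned}
 \int S^2|\nabla(w/S)|^2&=\int\bigl(|\nabla w|^2+|w|^2\bigr),\\
 \int S^{-2}|\nabla(S\eta)|^2&=\int\bigl(|\nabla\eta|^2+(1+2S^{-2})|\eta|^2\bigr).
 \end{aligned}
\end{equation}
For $W,\psi\in H^1_{\rm loc}$ with $\psi$ compactly supported,
\begin{equation}\label{eq:commutator}
 \int\bigl(\ip{W_\tau}{\psi_\theta}-\ip{W_\theta}{\psi_\tau}\bigr)=\int\ip{\F W}\psi .
\end{equation}

\begin{lemma}\label{lem:decomposition}
The operator $T:\mathcal H\times\mathcal H\to L^2(\mathcal C;\R^n\times\R^n)$ given by
\[
 T(w,\eta)=\bigl(\eta_\tau+\omega\eta+w_\theta,\ \eta_\theta-w_\tau+\omega w\bigr)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
With $W=w/S$ we have $T(w,\eta)=S^{-1}\nabla(S\eta)+S(W_\theta,-W_\tau)$. By \eqref{eq:hardy} and \eqref{eq:commutator}, first for compactly supported functions and then by density,
\[
 \|T(w,\eta)\|_2^2=\mathcal D(w)+\mathcal D(\eta)
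 +\int\Bigl(\mathcal V(\eta,-w)+|w|^2+(1+2S^{-2})|\eta|^2\Bigr).
\]
Hence $T$ is injective.

Let $T_0$ be the same operator with $\Gamma=0$. The identity, with $\Q=\F=0$, shows that $T_0$ is bounded below, so its range is closed. If $(a,b)\in L^2$ is orthogonal to that range, then, with ordinary derivatives,
\[
 a_\tau=\omega a-b_\theta,\qquad b_\tau=a_\theta-\omega b .
\]
These equations imply $a_{\tau\tau}+a_{\theta\theta}=a$. The Fourier coefficients in $\theta$ therefore satisfy
\[
 a_k=\alpha_ke^{-\sqrt{1+k^2}\,\tau},\qquad ikb_k=\bigl(\omega+\sqrt{1+k^2}\bigr)a_k .
\]
Since $\omega$ is not square integrable near $\tau=0$, every $\alpha_k$ vanishes, and $b_k=0$ for $k\ne0$. Finally, $b_0$ is a multiple of $1/S$, so $b_0=0$. Thus $T_0$ is an isomorphism.

The difference $T-T_0$ is multiplication by a matrix of size $O(e^{-\tau})$, and is compact from $\mathcal H\times\mathcal H$ to $L^2$. So $T$ has index zero, and it is onto.
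\end{proof}

\subsection{The multiplier identity}

Since $U(0)=0$, there are $\alpha,\beta\in\R^n$ with
\[
 U=e^{-\tau}(\alpha\cos\theta+\beta\sin\theta)+O(e^{-2\tau}),
\]
and this expansion may be differentiated. Let $W_0$ be a smooth function that vanishes for $\tau\le1$ and equals $e^{-\tau}(\beta\cos\theta-\alpha\sin\theta)$ for $\tau\ge2$. Put
\[
 \mathcal R(W)=(U_\tau-W_\theta,\ U_\theta+W_\tau).
\]
Then $\mathcal R(W_0)=O(e^{-2\tau})$, so $S\mathcal R(W_0)\in L^2$.

\begin{lemma}\label{lem:identity}
Let $\widetilde w\in\mathcal H$, $W=W_0+\widetilde w/S$, and $w=SW$. Then the functions \eqref{eq:Vj} lie in $H^1(\D_r;\R^n)$, have boundary values $U\cos\theta$ and $U\sin\theta$, and satisfy
\begin{equation}\label{eq:identity}
 \mathcal D(V_1)+\mathcal D(V_2)-\mathcal D(U)=\int\bigl(S^2|\mathcal R(W)|^2-\mathcal V(SU,w)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $\widetilde w=0$, then $V_1-\alpha/2$, $V_2-\beta/2$, and their first derivatives are $O(e^{-\tau})$. So $V_1,V_2\in H^1(\D_r)$, with the stated boundary values. The maps $\widetilde w\mapsto\widetilde w\cos\theta$ and $\widetilde w\mapsto\widetilde w\sin\theta$ are bounded from $\mathcal H$ to $H^1_0(\D_r)$. This proves the first two assertions. Both sides of \eqref{eq:identity} are continuous in $\widetilde w\in\mathcal H$, so we may assume $\widetilde w\in C_c^\infty(\mathcal C)$.

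Put $j=\ip{W_\theta}U-\ip{U_\theta}W$. We have
\[
 |\nabla V_1|^2+|\nabla V_2|^2=|(S'U)_\tau|^2+|(SW)_\tau|^2+|S'U_\theta-SW|^2+|SW_\theta+S'U|^2 .
\]
Expanding and using $S'^2-S^2=1$ gives
\[
 |\nabla V_1|^2+|\nabla V_2|^2-|\nabla U|^2
 =S^2\bigl(|\nabla U|^2+|\nabla W|^2\bigr)+\partial_\tau\bigl[SS'(|U|^2+|W|^2)\bigr]+(S^2)'j .
\]
Commuting derivatives and integrating by parts in $\theta$, we find
\[
 \frac d{d\tau}\int_0^{2\pi}j\,d\theta
 =2\int_0^{2\pi}\bigl(\ip{U_\tau}{W_\theta}-\ip{U_\theta}{W_\tau}+\ip{\F W}U\bigr)\,d\theta .
\]
Now integrate $(S^2)'j$ by parts in $\tau$. The total boundary term is the $\theta$-integral of $SS'(|U|^2+|W|^2)+S^2j$. It vanishes at $\tau=0$. As $\tau\to\infty$, its two summands tend to $(|\alpha|^2+|\beta|^2)/4$ and to the negative of this number. Therefore
\[
 \int\bigl(|\nabla V_1|^2+|\nabla V_2|^2-|\nabla U|^2\bigr)
 =\int S^2\bigl(|\mathcal R(W)|^2-2\ip{\F W}U\bigr).
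\]
The potential terms contribute $-\int S^2(\ip{\Q U}U+\ip{\Q W}W)$, which proves \eqref{eq:identity}.
\end{proof}

\subsection{The choice of the extension}

\begin{proof}[Proof of Theorem~\ref{thm:multiplier}]
By Lemma~\ref{lem:decomposition}, there are $\widetilde w,\eta\in\mathcal H$ with $T(\widetilde w,\eta)=S\mathcal R(W_0)$. For $W=W_0+\widetilde w/S$ this says
\begin{equation}\label{eq:choice}
 S\mathcal R(W)=S^{-1}\nabla(S\eta).
\end{equation}
Put $w=SW$ and $I=\int S^2|\mathcal R(W)|^2$. By \eqref{eq:choice} and \eqref{eq:hardy},
\begin{equation}\label{eq:I1}
 I=\mathcal D(\eta)+\int\Bigl(\ip{\Q\eta}\eta+(1+2S^{-2})|\eta|^2\Bigr).
\end{equation}
For $\zeta\in C_c^\infty(\mathcal C;\R^n)$, the equation for $U$ and \eqref{eq:commutator} give
\[
 \int\ip{S\mathcal R(W)}{S^{-1}\nabla(S\zeta)}=\int\ip{\Q SU+\F w}\zeta .
\]
Both sides are continuous in $\zeta\in\mathcal H$. Taking $\zeta=\eta$ yields $I=\int\ip{\Q SU+\F w}\eta$, and hence
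\[
 \int\mathcal V(SU-\eta,w)=\int\mathcal V(SU,w)-2I+\int\ip{\Q\eta}\eta .
\]
Insert this and \eqref{eq:I1} in \eqref{eq:identity}. The result is
\begin{align*}
 \mathcal D(V_1)+\mathcal D(V_2)-\mathcal D(U)
 &=-\mathcal D(\eta)-\int\Bigl(\mathcal V(SU-\eta,w)+(1+2S^{-2})|\eta|^2\Bigr)\\
 &\le-\int\Bigl(q|w|^2+q|SU-\eta|^2+|\eta|^2\Bigr).
\end{align*}
Since $q|SU-\eta|^2+|\eta|^2\ge qS^2|U|^2/(1+q)$, returning to the disk gives \eqref{eq:multiplier}.
\end{proof}

\section{Interior critical points}\label{sec:critical}

\subsection{Fields of zero energy}

\begin{proposition}\label{prop:null}
Assume \eqref{eq:parameters}. Let $X\not\equiv0$ be as in Lemma~\ref{lem:products}, and suppose that $\E(X)=0$. Then $X$ has no zero in $\Omega$.
\end{proposition}

\begin{proof}
Suppose that $X(0)=0$, and put $U=(X,0)$. Since $U$ is a null vector of a nonnegative form, $\E(U,\Xi)=0$ for every smooth $\Xi$ with compact support. By \eqref{eq:boundary}, $U$ therefore solves the system in Theorem~\ref{thm:multiplier}. Lemma~\ref{lem:nonnegative} and \eqref{eq:boundary} also give $\mathcal D_r\ge0$ on $H^1_0(\D_r)$. So the theorem applies on every $\D_r$, $r<1$, with $q=\varepsilon\rho$. Let $w_r$, $V_{1,r}$, $V_{2,r}$ be the resulting sections, and put $N_r^2=\int_{\D_r}|w_r|^2\rho\,dA$.

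For a real function $\gamma$ one has $\beta_{\gamma X}=\gamma^2\beta_X$. Thus the boundary terms \eqref{eq:boundary} for $V_{1,r}$ and $V_{2,r}$ add up to the boundary term for $U$. In the last term of \eqref{eq:multiplier}, keep only the integral over a fixed closed disk in $\D\setminus\{0\}$ on which $X\ne0$. We obtain a constant $c_0>0$ such that, for all $r$ near $1$,
\begin{equation}\label{eq:subdisk}
 \E_r(V_{1,r})+\E_r(V_{2,r})\le\E_r(X)-\varepsilon N_r^2-c_0 .
\end{equation}

Let $\chi$ be a real smooth function that vanishes near $0$ and equals one for $|z|\ge1/2$. For $1/2<r\le1$ set
\[
 c_{1,r}=\frac\chi2\left(\frac r{\bar z}+\frac{\bar z}r\right),\qquad
 c_{2,r}=\frac\chi{2i}\left(\frac r{\bar z}-\frac{\bar z}r\right).
\]
On $|z|=r$ these functions equal $\cos\theta$ and $\sin\theta$. They satisfy the hypotheses of Lemma~\ref{lem:products}, and $c_{j,r}\to c_{j,1}$ in $C^2(\overline\D)$ as $r\uparrow1$. The section $\Xi_{j,r}=V_{j,r}-c_{j,r}X$ belongs to $H^1_0(\D_r)$; extend it by zero. We have $S'\le1/|z|$, and $X/|z|\in L^2(\Omega)$ because $X(0)=0$. Hence \eqref{eq:Vj} gives
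\[
 \|\Xi_{j,r}\|_{L^2(\Omega)}\le C(1+N_r).
\]

By Lemma~\ref{lem:products}(iii), $Z_{j,r}=c_{j,1}X+\Xi_{j,r}$ belongs to $\mathcal X\times H^1_0(\Omega)$. Moreover,
\[
 \E(Z_{j,r})-\E_r(V_{j,r})=\E(c_{j,1}X)-\E_r(c_{j,r}X)+2\E\bigl((c_{j,1}-c_{j,r})X,\Xi_{j,r}\bigr).
\]
By parts (i) and (ii) of that lemma, the right side is $o(1)(1+N_r)$ as $r\uparrow1$. Also $\E_r(X)\to\E(X)=0$. Lemma~\ref{lem:nonnegative} and \eqref{eq:subdisk} now give
\[
 0\le\E(Z_{1,r})+\E(Z_{2,r})\le o(1)(1+N_r)-\varepsilon N_r^2-c_0 .
\]
The last expression is negative for $r$ close to $1$, a contradiction.
\end{proof}

\subsection{The strict Dirichlet gap}

\begin{proposition}\label{prop:gap}
If $\lambda>2\kappa$, then $\mu<\lambda$.
\end{proposition}

\begin{proof}
Suppose that $\mu\ge\lambda$. Then \eqref{eq:parameters} holds with $m=\lambda$, $\sigma=0$, and $\varepsilon=\lambda-2\kappa$. The field $X=J\nabla\phi$ lies in $\mathcal X$, and
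$\E(X)=\lambda^2\|\phi\|_2^2-\lambda\|\nabla\phi\|_2^2=0$.
It has a zero by Lemma~\ref{lem:ground}, contrary to Proposition~\ref{prop:null}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a first Neumann eigenfunction and put $m=\mu$. Then $0<m<\lambda$ by Proposition~\ref{prop:gap}. If $\mu>2\kappa$, then \eqref{eq:parameters} holds with $\sigma=0$ and $\varepsilon=\mu-2\kappa$. If $\mu\le2\kappa$, choose
\[
 2\sigma^2=2\kappa-\mu+\varepsilon .
\]
The last condition in \eqref{eq:parameters} becomes
\[
 t-2\kappa-\frac{\mu(2\kappa-\mu)}t\ge2\varepsilon\qquad(t\ge\lambda).
\]
The left side increases with $t$, and is positive at $t=\lambda$ by \eqref{eq:criterion}. So \eqref{eq:parameters} holds for small $\varepsilon>0$. In both cases $\nabla u\in\mathcal X$ and
$\E(\nabla u)=\mu^2\|u\|_2^2-\mu\|\nabla u\|_2^2=0$.
Proposition~\ref{prop:null} shows that $\nabla u$ has no zero.

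If $\lambda>(1+\sqrt2)\kappa$, then $\lambda(\lambda-2\kappa)>\kappa^2\ge\mu(2\kappa-\mu)$. Together with Proposition~\ref{prop:area}, this proves the assertion about \eqref{eq:simple}.
\end{proof}

\section{Interior hot spots in a hemisphere}\label{sec:counter}

We prove Theorem~\ref{thm:counter} in three steps. On the hemisphere, a sum of two Green functions has a boundary maximum that is flatter in the normal direction than along the boundary. A slightly reentrant corner then moves this maximum inside. Finally, two thin tubes realize the Green functions as the limit of a first eigenfunction.

Fix $m\in I$ and write $m=\nu(\nu+1)$ with $0<\nu<1$. For a Lipschitz domain $D$ in the unit sphere with $\mu(D)>m$, let $R_D$ be the Neumann Green function of $-\Delta-m$. If $\partial D$ is smooth near $p\in\partial D$, then $R_D(x,p)=-\pi^{-1}\log|x-p|+O(1)$ as $x\to p$. The words \emph{even} and \emph{odd} refer to the reflection $x_2\mapsto-x_2$.

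\subsection{Two poles on the equator}

Let $P$ be the Legendre function $P_\nu$. Thus $P(\cos d)$ is the series \eqref{eq:series} with $\Lambda=m$. All its coefficients after $a_0$ are negative, so $P'>0$ and $P''<0$ on $(-1,1]$. Also $P(t)=\pi^{-1}\sin(\pi\nu)\log(1+t)+O(1)$ as $t\downarrow-1$. The hemisphere $\{x_3>0\}$ has $\mu=2$, and for $p$ on the equator its Green function is
\[
 R_0(x,p)=-\frac{P(-x\cdot p)}{2\sin\pi\nu}.
\]
Choose $a\in(0,\pi/4)$ so small that $P(\cos a)>0>P(-\cos2a)$, and put $p_\pm^0=(-\cos a,\pm\sin a,0)$. Then $R_0(p_+^0,p_-^0)>0$. Set
\[
 h_0=-R_0(\cdot,p_+^0)-R_0(\cdot,p_-^0)
 =\frac{P(x_1\cos a-x_2\sin a)+P(x_1\cos a+x_2\sin a)}{2\sin\pi\nu}.
\]
By concavity, $h_0\le P(x_1\cos a)/\sin\pi\nu$. So $h_0$ attains its maximum over the closed hemisphere only at $(1,0,0)$, and this maximum is positive. At that point, in the coordinates $(x_2,x_3)$,
\begin{equation}\label{eq:hessian}
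 \partial_2^2h_0-\partial_3^2h_0=\frac{\sin^2a\;P''(\cos a)}{\sin\pi\nu}<0 .
\end{equation}

\subsection{A reentrant corner}

\begin{lemma}\label{lem:corner}
There is a simply connected Lipschitz domain $D$, symmetric under $x_2\mapsto-x_2$ and with closure in the open hemisphere, with the following properties. One has $\mu(D)>m$. There are distinct mirror points $p_\pm$, near which $\partial D$ is smooth, such that $R_D(p_+,p_-)>0$ and the function $h=-R_D(\cdot,p_+)-R_D(\cdot,p_-)$ satisfies
\[
 \sup_Dh>\sup_{\partial D}h>0 .
\]
\end{lemma}

\begin{proof}
The coordinate $z=(x_1+ix_2)/(1+x_3)$ identifies the hemisphere with $\D$, with density $\rho_0=4(1+|z|^2)^{-2}$. The maximum of $h_0$ is at $z=1$. For $0<\gamma<1/2$ put
\[
 \Phi_\gamma(z)=r_\gamma\bigl(1-(1-z)^{1+\gamma}\bigr),
\]
where $r_\gamma>0$ is fixed by $\max_{\overline\D}|\Phi_\gamma|=1-\gamma$. Then $r_\gamma\to1$ as $\gamma\to0$. The map $\Phi_\gamma$ is injective on $\overline\D$ and commutes with conjugation. Its image $D_\gamma$ has smooth boundary, except for one corner of angle $(1+\gamma)\pi$.

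Pulled back to $\D$, the density of $D_\gamma$ is $\rho_\gamma=|1-z|^{2\gamma}k_\gamma$, with $k_\gamma$ uniformly Lipschitz. The densities are uniformly bounded and converge to $\rho_0$ in every $L^p$, $p<\infty$. Hence $\mu(D_\gamma)\to2$. Let $R_\gamma$ be the pulled-back Green function. The difference $(R_\gamma-R_0)(\cdot,p_\pm^0)$ has zero Neumann data and satisfies
\[
 (-\Delta-m\rho_\gamma)(R_\gamma-R_0)(\cdot,p_\pm^0)=m(\rho_\gamma-\rho_0)R_0(\cdot,p_\pm^0).
\]
It therefore tends to zero in every $W^{2,p}(\D)$, and so in $C^1(\overline\D)$. In particular $R_\gamma(p_+^0,p_-^0)>0$ for small $\gamma$. Define $h_\gamma$ from $R_\gamma$ as $h_0$ was defined from $R_0$.

Near $z=1$ use the coordinate $\zeta=x+iy=i(1-z)/(1+z)$ in the upper half-plane, and reflect evenly across $y=0$. In a fixed neighborhood of $\zeta=0$, the function $h_\gamma$ is even in $x$ and in $y$, and
\[
 -\Delta h_\gamma=|\zeta|^{2\gamma}F_\gamma,
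\]
where $F_\gamma$ is uniformly Lipschitz and $F_\gamma(0)\to F_0(0)>0$. Put
\[
 v_\gamma=h_\gamma+\frac{F_\gamma(0)}{(2+2\gamma)^2}|\zeta|^{2+2\gamma}.
\]
Then $\Delta v_\gamma=-|\zeta|^{2\gamma}(F_\gamma-F_\gamma(0))$ is uniformly Lipschitz and vanishes at $0$. By Schauder estimates, $v_\gamma$ is bounded in $C^{2,1/2}$ near $0$, and hence converges to $v_0$ in $C^2$. The symmetries give, uniformly in $\gamma$,
\begin{equation}\label{eq:expansion}
 h_\gamma(\zeta)=h_\gamma(0)+b_\gamma(x^2-y^2)
 -\frac{F_\gamma(0)}{(2+2\gamma)^2}|\zeta|^{2+2\gamma}+O(|\zeta|^{5/2}).
\end{equation}
Here $b_\gamma\to b_0$, and $b_0<0$ by \eqref{eq:hessian}.

For small $\gamma$, \eqref{eq:expansion} gives $h_\gamma\le h_\gamma(0)$ on a fixed real interval about $0$. The same inequality holds on the rest of the boundary, because $h_\gamma-h_0\to0$ uniformly and the maximum of $h_0$ is unique. Also $h_\gamma(0)>0$. On the other hand, since $\gamma>0$ and $b_\gamma<0$, \eqref{eq:expansion} gives $h_\gamma(iy)>h_\gamma(0)$ for all sufficiently small $y>0$. Take $D=D_\gamma$ and $p_\pm=\Phi_\gamma(p_\pm^0)$.
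\end{proof}

\subsection{Two thin tubes}

Put $L=\pi/(2\sqrt m)$. Choose a smooth simple curve of length $L$ that leaves $D$ orthogonally at $p_+$ and stays in the open hemisphere, outside $\overline D$ and away from $\{x_2=0\}$. Extend it to a smooth embedding $\Psi$ of $[0,L]\times[-\delta_0,\delta_0]$ into the same region, with $\Psi(0,y)\in\partial D$, such that the pulled-back metric is $dt^2+dy^2$ along $y=0$. For $0<\delta<\delta_0$ let $T_+=\Psi([0,L)\times(-\delta,\delta))$, and let $T_-$ be its mirror image. We call $T_\pm\cap\partial D$ the \emph{openings}. On the tubes, the metric differs from $dt^2+dy^2$ by $O(\delta)$. The set
\[
 \Omega_\delta=D\cup T_+\cup T_-
\]
is a simply connected Lipschitz domain with closure in the open hemisphere. Write $\mu_\delta=\mu(\Omega_\delta)$. The eigenspace is the sum of its even and odd parts. Let $u=u_\delta$ be any $L^2$-normalized first Neumann eigenfunction that is even or odd.

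\begin{lemma}\label{lem:tube}
As $\delta\to0$, one has $\mu_\delta\to m$. The number $\alpha=\mu_\delta\int_{T_+}u$ satisfies $C^{-1}\sqrt\delta\le|\alpha|\le C\sqrt\delta$ for small $\delta$.
\end{lemma}

\begin{proof}
The test function equal to $\pm\sin(\pi t/2L)$ on $T_\pm$ and to zero on $D$ gives $\mu_\delta\le m+O(\delta)$. Along a subsequence, $\mu_\delta\to m'\le m$ and $u$ converges weakly in $H^1(D)$. The tubes have area $O(\delta)$. Testing the equation with smooth functions on the sphere shows that the limit is a mean-zero Neumann solution on $D$ with parameter $m'<\mu(D)$. It is therefore zero, and $\|u\|_{L^2(D)}\to0$.

The functions $\sqrt\delta\,u(\Psi(t,\delta y))$ are bounded in $H^1((0,L)\times(-1,1))$, and their $y$-derivatives tend to zero. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a function $v(t)$ with
\[
 4\int_0^Lv^2=1,\qquad 4\int_0^L(v')^2\le m' .
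\]
The trace embedding $H^1(D)\hookrightarrow L^4(\partial D)$ bounds the mean of $|u|$ over an opening by $C\delta^{-1/4}$. Hence $v(0)=0$. The one-dimensional Poincar\'e inequality now forces $m'=m$ and $v=\pm(2L)^{-1/2}\sin(\pi t/2L)$. Since $\int v\ne0$, both assertions follow.
\end{proof}

For a part $O$ of $\Omega_\delta$, let $\mathcal B_O(v,\eta)=\int_O(\ip{\nabla v}{\nabla\eta}-\mu_\delta v\eta)$. Define the flux functionals
\[
 g_\pm(\eta)=-\mathcal B_{T_\pm}(u,\eta).
\]
By \eqref{eq:weak}, $g_\pm(\eta)$ depends only on the trace of $\eta$ on the corresponding opening, and $\mathcal B_D(u,\cdot)=g_++g_-$ on $H^1(D)$. Put $\alpha_\pm=g_\pm(1)$. Then $\alpha_+=\alpha$, while $\alpha_-=\alpha$ for even $u$ and $\alpha_-=-\alpha$ for odd $u$. If $\eta$ is $C^1$ on the opening, extend $\eta-\eta(p_\pm)$ into the tube with the factor $(1-t/\delta)_+$. This extension has $H^1$ norm at most $C\delta\|\eta\|_{C^1}$, so
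\begin{equation}\label{eq:flux}
 |g_\pm(\eta)-\alpha_\pm\eta(p_\pm)|\le C\delta\|\eta\|_{C^1}.
\end{equation}

For small $\delta$ we have $0<\mu_\delta<\mu(D)$. Hence there are unique $u_\pm\in H^1(D)$ with $\mathcal B_D(u_\pm,\cdot)=g_\pm$, and $u=u_++u_-$ on $D$. For $x$ away from $p_\pm$, the value $u_\pm(x)$ is obtained by applying $g_\pm$ to the Green function with pole $x$ and parameter $\mu_\delta$. That function is smooth up to the boundary near $p_\pm$, uniformly for such $x$. Lemma~\ref{lem:tube} and \eqref{eq:flux} therefore give
\begin{equation}\label{eq:limit}
 u_\pm/\alpha_\pm\longrightarrow R_D(\cdot,p_\pm),
\end{equation}
uniformly on compact subsets of $\overline D\setminus\{p_\pm\}$. By boundary regularity, the convergence also holds in $C^1$ near $p_\mp$.

\begin{lemma}\label{lem:even}
For small $\delta$, the eigenvalue $\mu_\delta$ is simple and its eigenfunction is even.
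\end{lemma}

\begin{proof}
Suppose that $u$ is odd. Let $\xi_\pm$ be the function on $T_\pm$ that is independent of $t$ and equals $u_\mp$ on the opening. By \eqref{eq:limit}, $\xi_\pm$ and its gradient are $O(\sqrt\delta)$, so $\|\xi_\pm\|_{H^1(T_\pm)}=O(\delta)$. Define $v\in H^1(\Omega_\delta)$ by
\[
 v=u_+\ \text{ on }D,\qquad v=u-\xi_+\ \text{ on }T_+,\qquad v=\xi_-\ \text{ on }T_- .
\]
The traces match on both openings. By \eqref{eq:flux} and \eqref{eq:limit},
\begin{align*}
 \mathcal B_{\Omega_\delta}(v,v)&=g_+(u_+)-g_+(u)+2g_+(u_-)+O(\delta^2)\\
 &=g_+(u_-)+O(\delta^2)=-\alpha^2R_D(p_+,p_-)+o(\delta).
\end{align*}
This is at most $-c\delta$ for some $c>0$. Furthermore,
\[
 -\mu_\delta\int_{\Omega_\delta}v=\mathcal B_{\Omega_\delta}(v,1)=\alpha-\alpha+O(\delta^{3/2}).
\]
Subtracting the mean from $v$ thus changes its energy by $O(\delta^3)$. We obtain a mean-zero function with Rayleigh quotient below $\mu_\delta$, which is impossible.

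So all first eigenfunctions are even. By Lemma~\ref{lem:tube}, the functional $u\mapsto\int_{T_+}u$ is injective on the eigenspace, which is therefore one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For small $\delta$, the eigenvalue $\mu_\delta$ is simple and lies in $I$. Choose the sign of $u$ so that $\alpha<0$. By \eqref{eq:limit}, $u/|\alpha|\to h$ uniformly on compact subsets of $\overline D\setminus\{p_+,p_-\}$. Since $h\to-\infty$ at $p_\pm$, we can cut off neighborhoods of these points by two fixed small arcs, with $h\le-1$ on and inside the arcs. Let $D'$ be the remaining part of $D$.

For small $\delta$, $u$ is negative on both arcs, and Lemma~\ref{lem:corner} gives
\[
 \sup_{D'}u>\sup_{\partial D\cap\overline{D'}}u>0 .
\]
By Courant's nodal domain theorem, $\{u>0\}$ is connected. It meets $D'$ and cannot cross the arcs, so $u\le0$ outside $D'$. The function $u$ is continuous on $\overline{\Omega_\delta}$ because the domain is Lipschitz. Consequently $\max_{\overline{\Omega_\delta}}u>\max_{\partial\Omega_\delta}u$.

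Finally, $\overline{\Omega_\delta}$ is a compact subset of the open hemisphere. Hence $|\Omega_\delta|<2\pi$, and $\lambda(\Omega_\delta)>2$ by strict domain monotonicity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEG} T.~N. Bailey, M.~G. Eastwood, and A.~R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{Bandle} C. Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, Boston, 1980.

\bibitem{Ban1} R. Ba\~nuelos, \emph{Hot spots: from smooth to nonsmooth simply connected planar domains}, arXiv:2610.32920 (2026).

\bibitem{Ban2} R. Ba\~nuelos, \emph{Hot spots on simply connected Lipschitz domains}, arXiv:2611.41035 (2026).

\bibitem{BB} R. Ba\~nuelos and K. Burdzy, \emph{On the ``hot spots'' conjecture of J.~Rauch}, J. Funct. Anal. \textbf{164} (1999), 1--33.

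\bibitem{Burdzy05} K. Burdzy, \emph{The hot spots problem in planar domains with one hole}, Duke Math. J. \textbf{129} (2005), 481--502.

\bibitem{Burdzy26} K. Burdzy, \emph{Removing boundary smoothness from the hot-spots conclusion in the simple-eigenvalue case}, arXiv:2610.12622 (2026).

\bibitem{BW} K. Burdzy and W. Werner, \emph{A counterexample to the ``hot spots'' conjecture}, Ann. of Math. (2) \textbf{149} (1999), 309--317.

\bibitem{CF} I. Chavel and E.~A. Feldman, \emph{Isoperimetric inequalities on curved surfaces}, Adv. Math. \textbf{37} (1980), 83--98.

\bibitem{DJY} H. Deng, X. Jiang, and X. Yang, \emph{Strict hot spots of second Neumann eigenfunctions on simply connected Lipschitz domains in Riemannian surfaces of nonpositive curvature}, arXiv:2612.20931 (2026).

\bibitem{DJYZ} H. Deng, X. Jiang, X. Yang, and J. Zou, \emph{Strict hot spots of second Neumann eigenfunctions on simply connected Lipschitz domains in two-dimensional space forms}, arXiv:2611.38451 (2026).

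\bibitem{Freitas} P. Freitas, \emph{Closed nodal lines and interior hot spots of the second eigenfunction of the Laplacian on surfaces}, Indiana Univ. Math. J. \textbf{51} (2002), 305--316.

\bibitem{Hatcher} L. Hatcher, \emph{Hot spots in domains of constant curvature}, arXiv:2508.13353 (2025).

\bibitem{HMZ} B. Hua, F. M\"unch, and H. Zhang, \emph{Inequalities between Dirichlet and Neumann eigenvalues on surfaces}, arXiv:2412.19480.

\bibitem{Jimbo} S. Jimbo, \emph{Perturbation formula of eigenvalues in a singularly perturbed domain}, J. Math. Soc. Japan \textbf{45} (1993), 339--356.

\bibitem{KT} D. Krej\v ci\v r\'ik and M. Tu\v sek, \emph{Location of hot spots in thin curved strips}, J. Differential Equations \textbf{266} (2019), 2953--2977.

\bibitem{Li} Y. Li, \emph{Strict hot spots and absence of interior critical points on simply connected planar H\"older domains}, arXiv:2611.29324 (2026).

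\bibitem{OAI} OpenAI, \emph{Strict hot spots and absence of interior critical points on smooth simply connected planar domains}, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{Pineda} S. Pineda Montoya, E. Gallego Gonz\'alez, J. Porras Barrera, and J.~H. R\'ua Mu\~noz, \emph{First Neumann eigenfunctions on piecewise smooth Jordan domains with convex corners}, arXiv:2611.26403 (2026).

\bibitem{Rohleder} J. Rohleder, \emph{A new approach to the hot spots conjecture}, arXiv:2106.05224.

\end{thebibliography}
\end{document}
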